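\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\X}{\mathfrak X}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathrm k}
\newcommand{\cc}{\mathrm c}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\begin{center}
{\Large\bf How many classes of relatively maximal subgroups\\ are lost in a quotient?}
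\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a class $\X$ of finite groups, let $\kk_\X(G)$ count the conjugacy classes of $\X$-maximal subgroups of $G$. Guo and Revin proved that, when $\X$ is closed under subgroups, quotients and extensions, $\kk_\X(G)=\kk_\X(G/N)$ is equivalent to $\kk_\X(N)=1$. We determine all classes closed under normal subgroups for which this equivalence holds. They need not be closed under subgroups. For each of them we prove the sharp inequality
$$\kk_\X(G)-\kk_\X(G/N)\ge 2^{\cc_\X(G)}-2^{\cc_\X(G/N)},$$
where $\cc_\X$ counts the chief factors with nonconjugate $\X$-maximal subgroups. Moreover, each such chief factor inside $N$ at least doubles the number of classes, unless it involves one of certain groups of Lie type. If $\X$ contains the groups of orders $2$ and $3$, the exceptions are determined exactly, and for them $\kk_\X(G)/\kk_\X(G/N)$ can be arbitrarily close to $1$.
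\end{abstract}

\section{Introduction}

\subsection{Main results}

All groups are finite, except those explicitly called algebraic.

Given a class $\X$, we write $\m_\X(G)$ for the set of \emph{$\X$-maximal} subgroups of $G$, that is, of the subgroups maximal among those belonging to $\X$. The number of their conjugacy classes is $\kk_\X(G)$. In Wielandt's terminology \cite{Wie}, a nonempty class is \emph{complete} if it is closed under subgroups, homomorphic images and extensions. For a complete class and $N\trianglelefteq G$ one has $\kk_\X(G)\ge\kk_\X(G/N)$. Guo and Revin \cite[Theorem~1]{GR} proved that equality holds exactly when $\kk_\X(N)=1$. We weaken the hypothesis on $\X$ in their theorem and give a sharp estimate for the number of classes lost when $\kk_\X(N)>1$.

Call a nonempty class $\X$ \emph{semicomplete} if it is closed under normal subgroups, homomorphic images and extensions, and contains the Sylow subgroups of its members. Let $\pi=\pi(\X)$ be the set of prime divisors of the orders of $\X$-groups. A semicomplete class consists of the $\pi$-groups whose nonabelian composition factors lie in a prescribed family of simple $\pi$-groups, and this family may be arbitrary. For example, the groups all of whose nonabelian composition factors are alternating form a semicomplete class which is not complete.

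A simple group $S$ will be called \emph{bad} if $\kk_\X(S)>1$. A chief factor is bad if its simple direct factors are. Let $\cc_\X(G)$ be the number of bad factors in a chief series of $G$.

\begin{theorem}\label{main}
Let $\X$ be a semicomplete class and let $N\trianglelefteq G$. Then
\begin{equation}\label{ineq}
\kk_\X(G)-\kk_\X(G/N)\ \ge\ 2^{\cc_\X(G)}-2^{\cc_\X(G/N)}.
\end{equation}
Moreover, the following three equalities are equivalent:
$$\kk_\X(G)=\kk_\X(G/N),\qquad \cc_\X(G)=\cc_\X(G/N),\qquad \kk_\X(N)=1.$$
\end{theorem}

The bound is attained for every possible pair of exponents. Indeed, for the class of $\{2,3\}$-groups we have $\kk_\X(\PSL_2(7))=2$, so \eqref{ineq} is an equality for every normal subgroup of a direct power of $\PSL_2(7)$. Among classes closed under normal subgroups, the hypothesis on $\X$ is also the weakest possible.

\begin{theorem}\label{range}
Let $\X$ be a nonempty class closed under normal subgroups. Suppose that $\kk_\X(G)=\kk_\X(G/N)$ whenever $N\trianglelefteq G$ and $\kk_\X(N)=1$. Then $\X$ is semicomplete.
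\end{theorem}

Direct products suggest a stronger statement than \eqref{ineq}: does $\kk_\X(N)>1$ imply $\kk_\X(G)\ge2\,\kk_\X(G/N)$? To state the answer, call a simple group $S$ \emph{irregular} if it is of Lie type over a field $\F_q$ of characteristic $p\notin\pi$, has a $\pi$-Hall subgroup, and satisfies one of the following conditions, where $\varepsilon=\pm1$.
\begin{itemize}
\item[(I1)] $2,3\in\pi$, $S=\PSL_2(q)$, $q\equiv\varepsilon\pmod 8$ and $\pi\cap\pi(S)\subseteq\pi(q-\varepsilon)$.
\item[(I2)] $2\notin\pi$, $3,13\in\pi$, $S=E_6^\varepsilon(q)$ and $\pi\cap\pi(S)\subseteq\pi(q-\varepsilon)$.
\item[(I3)] $2\in\pi$ and $3\notin\pi$.
\end{itemize}

\begin{theorem}\label{double}
Let $\X$ be semicomplete and let $N\trianglelefteq G$. In a chief series of $G$ through $N$, let $r$ be the number of bad factors below $N$ whose simple direct factors are not irregular. Then every $\X$-maximal subgroup of $G/N$ is the image of at least $2^r$ pairwise nonconjugate $\X$-maximal subgroups of $G$. In particular,
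$$\kk_\X(G)\ge2^r\,\kk_\X(G/N).$$
\end{theorem}

\begin{theorem}\label{fail}
Let $\X$ be semicomplete and let $S$ satisfy {\rm(I1)}. Then $\kk_\X(S)>1$, and for every $\delta>0$ there is a group $G$ with $S\trianglelefteq G$ and
$$\kk_\X(G)<(1+\delta)\,\kk_\X(G/S).$$
\end{theorem}

Thus the question has a negative answer, even with $2$ replaced by any constant greater than $1$: take $\pi=\{2,3\}$ and $S=\PSL_2(23)$. When $2,3\in\pi$, the list of exceptions in Theorem~\ref{double} is exact. We do not determine which groups under (I2) and (I3) are true exceptions. Theorem~\ref{main} applies to all of them.

Theorems~\ref{main} and~\ref{double} depend on the classification of finite simple groups.

\subsection{Motivation and background}

By the theorems of Sylow and Hall, $\kk_\X(G)=1$ if $\X$ is the class of $p$-groups, or if $\X$ is complete and $G$ is solvable. In general the $\X$-maximal subgroups behave poorly under homomorphisms. Their images may cease to be $\X$-maximal, and different classes may merge. Wielandt \cite{Wie} began the study of the kernels for which neither happens.

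For the class of $\pi$-groups, the key result is the theorem of Revin and Vdovin \cite{RV06} that conjugacy of the maximal $\pi$-subgroups is preserved by extensions. For all complete classes, Guo, Revin and Vdovin \cite{GRV} showed that $\kk_\X(N)=1$ implies $\kk_\X(G)=\kk_\X(G/N)$. They conjectured the converse, which was established in \cite{GR}. Applied along a chief series, the theorem of \cite{GR} gives
$$\kk_\X(G)-\kk_\X(G/N)\ge\cc_\X(G)-\cc_\X(G/N).$$
We know of no stronger earlier estimate.

Two ideas below come from these papers. The reduction in Section~\ref{lift} follows steps $6^\circ$--$13^\circ$ of the proof in \cite{GR}, but works above a single $\X$-maximal subgroup of $G/N$. In Section~\ref{simple}, as in \cite{GRV,RV10}, we go through the Hall subgroups $H$ of simple groups and exhibit subgroups which are not conjugate into $H$. In \cite{GRV} the composition factors of these test subgroups are sections of $H$, which suffices when $\X$ is closed under subgroups. Our test subgroups have to be solvable, so that they belong to $\X$. Their classes also have to be invariant under outer automorphisms, so that they can be used above a prescribed subgroup of $G/N$. The irregular groups arise from this second requirement.

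\subsection{Some corollaries}

The number of classes lost, if nonzero, controls the bad chief factors of the whole group, including those outside the kernel.

\begin{corollary}\label{cor1}
Let $\X$ be semicomplete and suppose that $d=\kk_\X(G)-\kk_\X(G/N)>0$. Then $\cc_\X(G)\le1+\log_2d$. If $d=1$, then $\kk_\X(G)=2$ and $\kk_\X(G/N)=1$.
\end{corollary}

For many classes, among them the solvable groups and the groups of odd order, Theorem~\ref{double} has no exceptions.

\begin{corollary}\label{cor2}
Let $\X$ be semicomplete. Suppose that $\pi$ contains all odd primes, or that $2\notin\pi$ and $\{3,13\}\not\subseteq\pi$. Then
$$\kk_\X(G)\ge2^{\cc_\X(G)-\cc_\X(G/N)}\,\kk_\X(G/N)$$
for all $N\trianglelefteq G$. In particular, $\kk_\X(N)>1$ implies $\kk_\X(G)\ge2\,\kk_\X(G/N)$.
\end{corollary}

\section{Notation and preliminary lemmas}

Except in the proof of Theorem~\ref{range}, $\X$ is a semicomplete class and $\pi=\pi(\X)$. Thus $\X$ contains all solvable $\pi$-groups. We abbreviate $\kk_\X$ and $\cc_\X$ to $\kk$ and $\cc$. The sets of prime divisors of $n$ and $|G|$ are $\pi(n)$ and $\pi(G)$. An \emph{$\X$-Hall} subgroup is a $\pi$-Hall subgroup belonging to $\X$. The class of groups whose maximal $\pi$-subgroups are conjugate is denoted by $\D_\pi$. The signs $+$ and $-$ in $\GL^\pm$, $\SL^\pm$, $\PSL^\pm$, $E_6^\pm$ indicate the untwisted and twisted groups. Facts about individual simple groups are taken from \cite{Atlas}.

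Let $\Inn(S)\le A\le\Aut(S)$. A subgroup of $S$ is \emph{$A$-stable} if its $S$-conjugacy class is $A$-invariant, and \emph{stable} (or intravariant) if it is $\Aut(S)$-stable. Sylow subgroups are stable, and so are Hall subgroups of solvable groups. Normalizers, centralizers and stable subgroups of stable subgroups are again stable. If $R$ is a Sylow subgroup of $S$ and $P$ is a Sylow subgroup of $N_S(R)$ or of $C_S(R)$, then $RP$ is stable.

The first lemma is well known for complete classes.

\begin{lemma}\label{elem}
Let $N\trianglelefteq G$.
\begin{itemize}
\item[$(i)$] If an $\X$-subgroup $U$ normalizes an $\X$-subgroup $V$, then $UV\in\X$.
\item[$(ii)$] Every $\X$-subgroup of $G/N$ is the image of an $\X$-subgroup of $G$, and likewise for $\X$-maximal subgroups. Hence $\kk(G)\ge\kk(G/N)$. Equality holds if $N\in\X$.
\item[$(iii)$] The $\X$-maximal subgroups of a direct product are the products of $\X$-maximal subgroups of the factors.
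\item[$(iv)$] If $K\in\m_\X(G)$, then $N_G(K)/K$ is a $\pi'$-group.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E/N\in\X$, and let $U$ be minimal subject to $UN=E$. Then $U\cap N\le\Phi(U)$ and $\pi(U)=\pi(U/\Phi(U))\subseteq\pi$. So $U\cap N$ is a nilpotent $\pi$-group, and $U\in\X$. Everything else follows from closure under homomorphic images and extensions.
\end{proof}

Logarithmic bounds of the following kind are familiar for permutation groups; compare \cite{Pyb}. We prove the version that we need.

\begin{lemma}\label{perm}
A transitive group $T$ of degree $n$ has at most $\log_2n$ nonabelian chief factors.
\end{lemma}

\begin{proof}
Denote the number of these factors by $t(T)$ and use induction on $n>1$.

Suppose that $T$ has a nontrivial block $\Delta$. Let $M$ be the kernel of the action on the corresponding block system, and let $R$ be the group induced on $\Delta$ by its stabilizer. Take a chief series $1=R_0<\dots<R_s=R$. Let $M_i$ consist of the elements of $M$ all of whose $T$-conjugates act on $\Delta$ as elements of $R_i$. Then $M_i\trianglelefteq T$, and $M_i/M_{i-1}$ embeds in a product of copies of $R_i/R_{i-1}$, one for each block. Its projections are normal in $R/R_{i-1}$, so they are all trivial or all surjective. If $M_i/M_{i-1}$ is nonabelian, it is therefore a subdirect product of nonabelian simple groups permuted transitively by $T$, and hence a chief factor of $T$. Thus $t(T)\le t(R)+t(T/M)$, and induction applies.

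Now let $T$ be primitive, with a minimal normal subgroup $M$. If $M$ is abelian, then $|M|=n$ and $T/M$ acts faithfully on each of its orbits in $M\setminus\{1\}$, so induction applies again. Otherwise $M=S^l$ with $S$ nonabelian simple. Some prime $r\ge5$ divides $|S|$, and $r^l\mid n!$ gives $4l<n$. The subgroup $C_T(M)$ is trivial or minimal normal. The quotient $T/MC_T(M)$ embeds in $\Out(S)\wr\Sym_l$ with transitive image in $\Sym_l$. Since $\Out(S)$ is solvable, $t(T)\le2+\log_2l\le\log_2n$.
\end{proof}

\begin{lemma}\label{sl23}
Let $\mathbf G$ be a connected reductive algebraic group over $\overline{\F}_p$, where $p\ge5$. Let $\varphi:\SL_2(\overline{\F}_p)\to\mathbf G$ be a nontrivial homomorphism of algebraic groups such that all weights of $\SL_2$ on $\Lie(\mathbf G)$ lie between $-2$ and $2$. Then the image of a subgroup $U\cong\SL_2(3)$ of $\SL_2(\overline{\F}_p)$ normalizes no maximal torus of $\mathbf G$.
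\end{lemma}

\begin{proof}
As the weights are less than $p$, the $\SL_2$-module $\Lie(\mathbf G)$ is a direct sum of simple modules of highest weights $0,1,2$. These three modules remain simple and pairwise nonisomorphic on restriction to $U$. Hence $U$ and $\SL_2$ have the same invariant subspaces in $\Lie(\mathbf G)$. If $\varphi(U)$ normalizes a maximal torus $\mathbf T$, it follows that $\varphi(\SL_2)$ stabilizes $\Lie(\mathbf T)$. For odd $p$ no root has zero differential, so the stabilizer of $\Lie(\mathbf T)$ is $N_{\mathbf G}(\mathbf T)$. The connected perfect group $\varphi(\SL_2)$ then lies in $\mathbf T$, which is impossible.
\end{proof}

The remaining three lemmas are quoted from the literature. In the last two, $\sigma=\pi\cap\pi(S)$, and groups of Lie type are defined over $\F_q$ of characteristic $p$.

\begin{lemma}\label{known}
\begin{itemize}
\item[$(i)$] {\rm\cite[Theorem~7.7]{RV06}} The class $\D_\pi$ is closed under extensions.
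\item[$(ii)$] {\rm\cite[Theorem~2]{GRV}} A simple group whose maximal solvable $\pi$-subgroups are conjugate belongs to $\D_\pi$.
\item[$(iii)$] {\rm\cite[Theorem~A]{Gross}, \cite[Theorem~A1]{Hall}} Two $\pi$-Hall subgroups of a group are conjugate if $2\notin\pi$, or if they have Sylow towers for the same ordering of the primes.
\end{itemize}
\end{lemma}

\begin{lemma}[{\cite[Lemmas~7 and 9--12]{MRV}}]\label{odd}
Let $2\notin\pi$, and let $S\notin\D_\pi$ be a simple group with a $\pi$-Hall subgroup $H$. Put $r=\min\sigma$. Then one of the following holds.
\begin{itemize}
\item[$(i)$] $S=O'N$.
\item[$(ii)$] $S$ is of Lie type, $p\in\pi$, and $p$ divides the order of the Weyl group $W$ of its $BN$-pair. Every prime in $\sigma\setminus\{p\}$ divides $q-1$ and does not divide $|W|$.
\item[$(iii)$] $S=\PSL_n^\eta(q)$, and $|C_H(R)|_t<|C_S(R)|_t$ for a Sylow $r$-subgroup $R$ of $H$ and all $t\in\sigma\setminus\{r\}$.
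\item[$(iv)$] Either $r=3$, $13\in\sigma$ and $S$ is one of $F_4(q)$, $E_6^\varepsilon(q)$, $E_7(q)$, $E_8(q)$, or $r=5$, $31\in\sigma$ and $S=E_8(q)$. Here $\sigma\subseteq\pi(q-\varepsilon)$ with $\varepsilon=\pm1$, and $H$ has a normal abelian $r$-complement.
\end{itemize}
\end{lemma}

In \cite{MRV} the centralizers in $(iii)$ are computed in $\GL_n^\eta(q)$. The inequality passes to $S$ because in this case $r\nmid q-\eta$ and $t\nmid n$.

The next lemma extracts what we need from the classification of Hall subgroups of even order, collected in \cite[Appendix~1]{VR}. For $(iii)$ see also \cite{Rev}, for $(iv)$ see \cite{RV06}, and for $(v)$ see \cite[Lemmas~3.1, 4.3, 4.4, 6.7, 7.1--7.6]{RV10}.

\begin{lemma}\label{even}
Let $H$ be a proper $\pi$-Hall subgroup of a simple group $S$, with $2\in\sigma$ and $|\sigma|\ge2$. Then one of the following holds.
\begin{itemize}
\item[$(i)$] $S=\Alt_n$. Either $n$ is prime and $H=\Alt_{n-1}$, or $n=7$ and $H=(\Sym_3\times\Sym_4)\cap S$, or $n=8$ and $H=(\Sym_4\wr\Sym_2)\cap S$.
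\item[$(ii)$] $S$ and $H$ appear in the following table.
$$\begin{array}{l|l}
M_{11}&3^2{:}Q_8.2,\quad M_{10}\\
M_{22}&2^4{:}\Alt_6\\
M_{23}&2^4{:}(3\times\Alt_4){:}2,\quad 2^4{:}(3\times\Alt_5){:}2,\quad 2^4{:}\Alt_6,\quad 2^4{:}\Alt_7,\\
&\PSL_3(4){:}2,\quad M_{22}\\
J_1&2\times\Alt_4,\quad 2^3{:}7,\quad 2^3{:}7{:}3,\quad 2\times\Alt_5
\end{array}$$
\item[$(iii)$] $S$ is of Lie type and $p\in\pi$. Either $H$ lies in a Borel subgroup; or $S=\PSL_n(q)$, $n\ge3$, and $H$ is parabolic; or $S=\Omega^\pm_{2l}(q)\ne\Omega_8^+(q)$, with $l\ge4$ and $q$ even, and $H$ is the stabilizer of a singular $1$-space.
\item[$(iv)$] $S$ is of Lie type, $3,p\notin\pi$, and $H$ has a Sylow tower.
\item[$(v)$] $S$ is of Lie type, $3\in\pi$, $p\notin\pi$, and one of the following holds.
\begin{itemize}
\item[$(a)$] $S=\hat S/Z(\hat S)$, where $\hat S$ is $\SL_n^\eta(q)$ with $n\ge3$, $\Sp_n(q)$ with $n\ge2$, or $\Omega_n^\eta(q)$ with $n\ge7$. The preimage $\hat H$ of $H$ permutes the summands of a direct decomposition of the natural module $V$ into subspaces of dimension at most $2$. The decomposition is orthogonal if $V$ carries a form. For $\SL_n^\eta(q)$, summands of dimension $2$ occur only if $q\equiv-\eta\pmod3$.
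\item[$(b)$] $S$ is exceptional, and $H$ normalizes a maximal torus of the corresponding algebraic group.
\item[$(c)$] $(S,H)$ is $(\Omega_7(q),\Sp_6(2))$, $(\mathrm P\Omega_8^+(q),\Omega_8^+(2))$, $(\Omega_9(q),2.\Omega_8^+(2).2)$, $(G_2(q),G_2(2))$, or $(\PSL_4^\eta(q),2^4.\Alt_6)$ with $q\equiv-\eta\pmod3$.
\end{itemize}
\end{itemize}
\end{lemma}

\section{Lifting a single $\X$-maximal subgroup}\label{lift}

Let $S$ be a nonabelian simple group. We say that $S$ has \emph{property} (F) if there is a group $A$, with $\Inn(S)\le A\le\Aut(S)$ and $A/\Inn(S)$ a $\pi$-group, such that:
\begin{itemize}
\item[(F1)] every $A$-stable $\X$-subgroup of $S$ lies in an $A$-stable $\X$-Hall subgroup;
\item[(F2)] the $A$-stable $\X$-Hall subgroups are conjugate under $\Aut(S)$, and the number of their $S$-classes is a $\pi'$-number.
\end{itemize}

\begin{propos}\label{fibre}
Let $N$ be a nonabelian minimal normal subgroup of $G$, with a simple direct factor $S$, and let $E/N\in\m_\X(G/N)$. If all members of
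$$\mathcal K=\{K\in\m_\X(G)\mid KN=E\}$$
are conjugate in $G$, then $S$ has property {\rm(F)}.
\end{propos}

\begin{proof}
Write $N=S_1\times\dots\times S_n$ with $S_1=S$. Let $A$ be the group of automorphisms of $S$ induced by $N_E(S)$. Then $A/\Inn(S)$ is a section of $E/N$, and so is a $\pi$-group.

\medskip\noindent
$1^\circ$ \emph{An $\X$-subgroup $V\le N$ whose $N$-class is $E$-invariant lies in a member of $\mathcal K$.}

We have $E=NN_E(V)$. By Lemma~\ref{elem} there is an $\X$-subgroup $U\le N_E(V)$ with $UN=E$, and $UV\in\X$. Since $E/N$ is $\X$-maximal, every $\X$-maximal overgroup of $UV$ belongs to $\mathcal K$.

\medskip
Let $\Delta$ be the set of $E$-invariant classes of $\X$-Hall subgroups of $N$.

\medskip\noindent
$2^\circ$ \emph{For $K\in\mathcal K$, the class of $K\cap N$ belongs to $\Delta$. The group $N_G(E)$ is transitive on $\Delta$, and $|\Delta|$ is a $\pi'$-number.}

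The $\X$-groups $K\cap N$, for $K\in\mathcal K$, all have the same order. Applying $1^\circ$ to a Sylow $t$-subgroup of $N$ for each $t\in\pi$, we see that they are Hall subgroups of $N$. Their classes are $E$-invariant because $E=KN$. By $1^\circ$, every member of $\Delta$ arises in this way. An element conjugating one member of $\mathcal K$ to another normalizes $E$, which gives transitivity. Finally, $E$ acts trivially on $\Delta$, and $N_G(E)/E$ is a $\pi'$-group by Lemma~\ref{elem}$(iv)$.

\medskip
Consider subgroups of the form $U_1\times\dots\times U_n$ with $U_i\le S_i$. They include all Hall subgroups of $N$. To specify an $E$-invariant $N$-class of such subgroups is the same as to specify an $N_E(S_j)$-invariant class of subgroups of $S_j$, for one $S_j$ in each $E$-orbit of factors. Hence an $A$-stable $\X$-subgroup of $S$ lies in a subgroup $V$ as in $1^\circ$, and so in $K\cap S$ for some $K\in\mathcal K$. This proves (F1). The same description shows that the number of classes of $A$-stable $\X$-Hall subgroups of $S$ divides $|\Delta|$.

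Let $H$ and $H'$ be two such subgroups. Extend their classes to members of $\Delta$ which agree outside the $E$-orbit of $S$. These members are $G$-conjugate by $2^\circ$. They therefore have the same number of indices $i$ for which the pair $(S_i,U_i)$ is isomorphic to $(S,H)$. Thus $(S,H')\cong(S,H)$, and (F2) holds.
\end{proof}

\section{On simple groups with property (F)}\label{simple}

\begin{propos}\label{class}
Let $S\notin\X$ be a nonabelian simple group with property {\rm(F)}. Then $S$ has a solvable $\pi$-Hall subgroup, and either $S\in\D_\pi$ or $S$ is irregular.
\end{propos}

\begin{proof}
Take $A$ as in (F) and an $A$-stable $\X$-Hall subgroup $H$. Then $H\ne S$. By Sylow's theorem we may assume that $\sigma=\pi\cap\pi(S)$ has at least two elements. We use (F) through two consequences.

\medskip\noindent
$1^\circ$ \emph{Every stable solvable $\pi$-subgroup of $S$ is conjugate into $H$. Every $A$-stable solvable $\pi$-subgroup is isomorphic to a subgroup of $H$.}

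\medskip\noindent
$2^\circ$ \emph{If $2\in\pi$ and $\Aut(S)$ acts on the orbit of the class $H^S$ through an abelian group, then this orbit has odd length.}

\medskip
The first is immediate. In the second, all points of the orbit have the same stabilizer, so they are all $A$-invariant, and (F2) applies.

\medskip\noindent
{\bf Case 1: $2\notin\pi$.} By the Feit--Thompson theorem all $\pi$-groups are solvable. Suppose that $S\notin\D_\pi$, and go through Lemma~\ref{odd}.

In $(i)$ we have $|\Out(S)|=2$, so $A=\Inn(S)$. Then (F1) and Lemma~\ref{known}$(iii)$ give $S\in\D_\pi$, a contradiction.

In $(ii)$ the index of a Borel subgroup is congruent to $|W|$ modulo $q-1$, and hence is a $\pi'$-number. By Lemma~\ref{known}$(iii)$, $H$ lies in a Borel subgroup, so it has a normal Sylow $p$-subgroup. Let $t\in\sigma\setminus\{p\}$. The Sylow $t$-subgroup $R$ of a Cartan subgroup is Sylow in $S$. Since $t$ is odd, $t\mid q-1$ and $t\nmid|W|$, the group $W$ acts faithfully on $R$. Thus a Sylow $p$-subgroup $P$ of $N_S(R)$ is not normal in the stable subgroup $RP$, contrary to $1^\circ$.

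In $(iii)$ the product of $R$ and a Sylow $t$-subgroup of $C_S(R)$ contradicts $1^\circ$.

In $(iv)$ the group $E_6^\varepsilon(q)$ satisfies (I2). For the other types, $A$ is generated by $\Inn(S)$ and a field automorphism of odd order. This automorphism centralizes a subgroup of the same type over a subfield $\F_{q_0}$ with $[\F_q:\F_{q_0}]$ odd. All subgroups of that subfield subgroup are $A$-stable. If $r=3$, it contains $F_4(p)$ and hence a Frobenius group $3^3{:}13$. The latter lies in $3^3{:}\SL_3(3)<F_4(p)$ for $p\ge5$, and in $\PSL_4(3)<F_4(2)$ for $p=2$. If $r=5$, then $5\mid q_0^2-1$, and $E_8(q_0)$ contains a Frobenius group $5^3{:}31$. It lies in $5^3{:}\SL_3(5)$ for odd $p$, and in $\PSL_4(5)<E_8(4)$ for $p=2$. For these embeddings see \cite{CLSS,Atlas}. As $H$ has a normal $r$-complement, $1^\circ$ fails.

\medskip\noindent
{\bf Case 2: Lemma~\ref{even}$(i)$ or $(ii)$ holds.} We show that $1^\circ$ fails.

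Let $S=\Alt_n$. For prime $n\ge7$, take the product of a regular four-group on four points and the group generated by a cycle on the other $n-4$ points. It is normalized by a transposition, so it is stable. It is a $\pi$-group without fixed points, so it is not conjugate into $H=\Alt_{n-1}$. In the remaining cases $\sigma=\{2,3\}$ and $n=5,7,8$. The Sylow $3$-normalizers then have orders $6,36,72$ in $S$, and only $3,18,36$ in $H$.

In $M_{22}$ the Sylow $3$-normalizer $3^2{:}Q_8$ has trivial $O_2$ and does not embed in $\Alt_6$. So it does not embed in $H$.

The other three sporadic groups have no outer automorphisms, so all their subgroups are stable. The subgroup $\GL_2(3)$ of $M_{11}$ embeds in neither candidate for $H$: it has a nonnormal Sylow $3$-subgroup and elements of order $6$. The subgroup $3^2{:}Q_8.2$ of $M_{23}$ has trivial $O_2$ and order divisible by $16$. This excludes the first four candidates, for which $|H/O_2(H)|_2\le8$. An element of order $15$ excludes the other two. In $J_1$ the first three candidates have normal Sylow $2$-subgroups, whereas $J_1$ has dihedral subgroups of orders $6$ and $14$. An element of order $15$ excludes the last one.

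\medskip\noindent
{\bf Case 3: Lemma~\ref{even}$(iii)$ holds.} Suppose first that $H$ lies in a Borel subgroup $B$. Since $|S:B|$ is odd, $p=2$, and $H$ has a normal Sylow $2$-subgroup. An odd prime $t\in\sigma$ divides the order of a Cartan subgroup and does not divide $|S:B|$. Hence $t\mid q-1$, because the further factors $q+1$ or $q^2+q+1$ that occur in twisted Cartan subgroups divide $|S:B|$. The Sylow $t$-subgroup $R$ of the Cartan subgroup is Sylow in $S$, and a reflection of the Weyl group acts nontrivially on it. So a Sylow $2$-subgroup $P$ of $N_S(R)$ is not normal in $RP$, contrary to $1^\circ$.

Next let $S=\PSL_n(q)$, with $H$ parabolic and not Borel. Then $\pi(q^2-1)\subseteq\pi$. Let $n_1,\dots,n_l$, where $l\ge2$, be the dimensions of the successive quotients of the flag stabilized by $H$. The group $\Aut(S)$ acts on the classes of parabolic subgroups through a group of order $2$, which reverses this sequence. By $2^\circ$, $n_1=n_l$.

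Put $s=[n/2]$. Let $C$ be a Singer subgroup of $\GL_2(q)$ and $P$ a Sylow $2$-subgroup of $\Sym_s$. Set
$$\tilde U=(C\wr P)\times\GL_{n-2s}(q),\qquad U=\tilde U\cap\SL_n(q).$$
Field and graph automorphisms preserve the $\GL_n(q)$-class of $\tilde U$, and $\det\tilde U=\F_q^*$. So the image of $U$ in $S$ is a stable solvable $\pi$-subgroup. The $s$ coordinate planes are irreducible and pairwise nonisomorphic modules for $(C\cap\SL_2(q))^s\le U$. Also $P\le U$. Hence the dimensions of the composition factors of $U$ on $\F_q^n$ are the distinct powers of $2$ in the binary expansion of $n$. The successive quotients of a $U$-invariant flag therefore have pairwise distinct dimensions. This contradicts $1^\circ$.

Finally, let $S=\Omega_{2l}^\pm(q)$. Then $q^4-1$ divides $|H|$. The natural module is an orthogonal sum of planes of minus type and at most one $4$-space of minus type. The corresponding torus, of order $(q+1)^l$ or $(q+1)^{l-2}(q^2+1)$, is a $\pi$-group fixing no $1$-space. It is stable by Witt's lemma, since all automorphisms of $S$ are semilinear and the torus is normalized by a reflection. Again $1^\circ$ fails.

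\medskip\noindent
{\bf Case 4: Lemma~\ref{even}$(iv)$ or $(v)$ holds.} In $(iv)$ the group $H$ is solvable and $S$ satisfies (I3). So assume $(v)$. Then $p\ge5$.

\medskip\noindent
$3^\circ$ \emph{Possibility $(b)$ does not occur. In $(a)$ with $n>2$, the group $\hat H$ is not monomial over $\overline{\F}_p$.}

Choose $K\cong\SL_2(q)$ in $\hat S$, or in $S$ in case $(b)$, as follows. In a symplectic group let $K$ be the derived subgroup of a Levi factor $\GL_2(q)$. Otherwise let $K$ be generated by two opposite long root subgroups. The image of $K$ in $S$ is stable, and its normalizer induces $\PGL_2(q)$ on it. This is clear in the symplectic case. In the other cases $K<\GL_2^\pm(q)$ inside a subgroup of type $\SL_3^\pm(q)$. All subgroups $\Alt_4$ of $\PGL_2(q)$ are conjugate, so a subgroup $U\cong\SL_2(3)$ of $K$ has stable image in $S$. By $1^\circ$ we may assume that this image lies in $H$.

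Now apply Lemma~\ref{sl23}. In $(b)$ take for $\mathbf G$ the ambient algebraic group. The weights are Cartan integers with respect to a long root, and lie between $-2$ and $2$. In $(a)$ take $\mathbf G=\GL(V\otimes\overline{\F}_p)$. The condition on weights holds since $V\otimes\overline{\F}_p$ is a sum of natural and trivial $\SL_2$-modules. This proves $3^\circ$.

\medskip
For linear, unitary and symplectic $S$, put $s=[n/2]$ and fix a decomposition
$$V=W_1\oplus\dots\oplus W_s\oplus W_0,$$
orthogonal if there is a form, in which $W_1,\dots,W_s$ are planes. For $\hat S=\SL_n^\eta(q)$ with $n\ge3$, form the product of $\GL^\eta(W_0)$ and of cyclic maximal tori of order $q^2-1$ in the groups $\GL^\eta(W_j)$. Let $T$ be its intersection with $\hat S$. As in Case~3, the image of $T$ in $S$ is stable.

\medskip\noindent
$4^\circ$ \emph{Possibility $(c)$ does not occur.}

Let $q\equiv\nu\pmod3$, where $\nu=\pm1$. In the first four groups take the maximal torus corresponding to the central element $\nu\cdot1$ of the Weyl group. In the last take the image of $T$. These stable abelian subgroups have orders
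$$\frac{(q-\nu)^3}2,\quad\frac{(q-\nu)^4}4,\quad\frac{(q-\nu)^4}2,\quad(q-\nu)^2,\quad\frac{(q^2-1)(q+\eta)}{(4,q-\eta)}.$$
By $1^\circ$, $H$ contains $3^l\times Q$, where $l=3,4,4,2,2$ and $Q$ is a $2$-group of order at least $4,4,8,4,4$, respectively. But an elementary abelian subgroup $3^l$ of $\GL_{2l}(2)$ is self-centralizing. This excludes the first three pairs. It also shows that a Sylow $3$-subgroup of $2^4.\Alt_6$, where $\Alt_6=\Sp_4(2)'$ acts naturally, is self-centralizing. In $G_2(2)$ every subgroup of order $9$ contains an element whose centralizer has order $18$. This proves $4^\circ$.

\medskip
So $(a)$ holds. Over $\overline{\F}_p$ a nondegenerate orthogonal plane has exactly two singular $1$-spaces. For orthogonal $S$ the group $\hat H$ would thus be monomial, contrary to $3^\circ$. Hence $S$ is linear, unitary or symplectic.

Let $V_1,\dots,V_m$ be the two-dimensional summands permuted by $\hat H$, and let $V_0$ be the sum of the others. Let $K_i\cong\SL_2(q)$ be the subgroup of $\hat S$ that preserves $V_i$ and acts trivially on all other summands. Since $\hat H$ normalizes $K_1\times\dots\times K_m$, the group $H_i=\hat H\cap K_i$ is a $\pi$-Hall subgroup of $K_i$. By Dickson's theorem, $\overline H_i=H_i/\{\pm1\}$ is dihedral of order divisible by $12$, or is one of $\Alt_4$, $\Sym_4$, $\Alt_5$.

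Suppose that all $\overline H_i$ are dihedral. Each $H_i$ has a unique cyclic subgroup of index $2$, with two eigenlines in $V_i\otimes\overline{\F}_p$. So $\hat H$ is monomial, and $S=\PSL_2(q)$ by $3^\circ$. Now $H$ lies in a dihedral subgroup of order $q-\varepsilon$, where $4\mid q-\varepsilon$. Thus $H$ is solvable and $\sigma\subseteq\pi(q-\varepsilon)$. If $8\nmid q-\varepsilon$, the Sylow $2$-normalizer $\Alt_4$ contradicts $1^\circ$. Hence $S$ satisfies (I1).

It remains to exclude the case $\overline H_1\in\{\Alt_4,\Sym_4,\Alt_5\}$. The normalizers of these groups in $\PGL_2(q)$ are $\Sym_4$, $\Sym_4$ and $\Alt_5$.

\medskip\noindent
$5^\circ$ \emph{If $x\in\hat H$ has order $3$ and $\dim[V,x]=2$, then $[V,x]$ is one of $V_1,\dots,V_m$ or lies in $V_0$. If each of $W_1,\dots,W_s$ is such a space $[V,x]$, then $V_1$ is one of them.}

If $x$ moved some $V_i$, then $\dim[V,x]$ would be at least $4$. So $x$ preserves $V_0,\dots,V_m$. On each of these spaces the two primitive cube roots of unity have the same multiplicity as eigenvalues of $x$, because $S$ is symplectic or $q\equiv-\eta\pmod3$. This gives the first assertion. At most $s-m$ of the planes $W_j$ lie in $V_0$, which gives the second.

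\medskip
Let $S=\PSL_n^\eta(q)$ with $n\ge3$. By $1^\circ$ we may assume that $\hat H$ contains the $\{2,3\}$-Hall subgroup of $T$. Since $3\mid q+\eta$, assertion $5^\circ$ applies, and $V_1=W_j$ for some $j$. As $n\ge3$, the group $T$ induces the whole torus of order $q^2-1$ on $W_j$. Its image in $\PGL_2(q)$ is cyclic of order $q+\eta$, a multiple of $6$. So $\overline H_1$ is normalized by an element of order $6$, which is impossible.

Let $S=\PSp_n(q)$ with $n\ge2$. Let $D_j$ be a $\{2,3\}$-Hall subgroup of the normalizer in $\Sp(W_j)$ of a subgroup of order $3$. The image of $D_1\times\dots\times D_s$ in $S$ is stable, so we may assume that this product lies in $\hat H$. By $5^\circ$, $H_1$ contains some $D_j$, and so contains an element inverting an element of order $3$. Hence $\overline H_1$ is $\Sym_4$ or $\Alt_5$.

Since $\Out(S)$ is abelian, $2^\circ$ shows that its diagonal involution fixes $H^S$. Thus $\hat H$ is normalized by a similarity $g$ with nonsquare multiplier. By $5^\circ$ the $V_i$ are precisely the two-dimensional spaces $[V,x]$ for $x\in\hat H$ of order $3$, so $g$ permutes them. The group induced by $\hat H$ on $\{V_1,\dots,V_m\}$ contains a Sylow $2$-subgroup of $\Sym_m$. Its orbit lengths are therefore pairwise distinct, and $g$ preserves each orbit. Multiplying $g$ by an element of $\hat H$, we may assume that it fixes $V_1$. Then $g$ induces an element of $\PGL_2(q)\setminus\PSL_2(q)$ normalizing the self-normalizing subgroup $\overline H_1\le\PSL_2(q)$. This is the final contradiction.
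\end{proof}

\section{Proofs of the theorems and their corollaries}

\begin{proof}[Proof of Theorem~\ref{double}]
Lift $\X$-maximal subgroups along the chief series, one factor at a time. By Lemma~\ref{elem}$(ii)$ there is always at least one lift, and nonconjugate subgroups have nonconjugate lifts. So it suffices to find two nonconjugate lifts when $N$ is minimal normal and its simple factor $S$ is bad and not irregular. If all lifts were conjugate, Propositions~\ref{fibre} and~\ref{class} would show that $S\in\D_\pi$ and that its $\pi$-Hall subgroups are solvable. Then $\kk(S)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first treat kernels without bad factors.

\medskip\noindent
$1^\circ$ \emph{If $N$ has no bad composition factor, then $\kk(G)=\kk(G/N)$.}

We may assume that $N$ is minimal normal, with a simple factor $S$. By Lemma~\ref{elem}$(ii)$ we may also assume that $S\notin\X$. We claim that $S\in\D_\pi$ and that its $\pi$-Hall subgroups are solvable. This is clear if $S$ is abelian. Otherwise apply Proposition~\ref{fibre} with $S$ in place of both $G$ and $N$. By Proposition~\ref{class}, $S$ has a solvable $\pi$-Hall subgroup. Since $\kk(S)=1$, every solvable $\pi$-subgroup is conjugate into it, and Lemma~\ref{known}$(ii)$ proves the claim.

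Let $E/N\in\m_\X(G/N)$. Then $E\in\D_\pi$ by Lemma~\ref{known}$(i)$. The $\pi$-Hall subgroups of $E$ cover $E/N$ and meet $N$ in solvable groups, so they belong to $\X$. Every $K\in\m_\X(G)$ lies in some such $E$, and is therefore a $\pi$-Hall subgroup of $E$. So the class of $E/N$ determines that of $K$, and $1^\circ$ follows.

\medskip
We prove \eqref{ineq} by induction on $|G|$. The induction hypothesis includes $\kk(Y)\ge2^{\cc(Y)}$ for $|Y|<|G|$. Both sides of \eqref{ineq} are additive along a chain of normal subgroups, so we may assume that $N=S^n$ is minimal normal. We may also assume that $S$ is bad, since otherwise the right side is zero. We must show that
$$\kk(G)\ge\kk(G/N)+2^{\cc(G/N)}.$$
If $S$ is not irregular, this follows from Theorem~\ref{double} and induction. So let $S$ be irregular.

\medskip\noindent
$2^\circ$ \emph{The group $S$ has a stable $\X$-Hall subgroup $H$.}

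Under (I1) take a $\pi$-Hall subgroup of the centralizer of an involution. This centralizer is stable and is dihedral of order $q-\varepsilon$. Under (I2) and (I3), a $\pi$-Hall subgroup has odd order or a Sylow tower, and Lemma~\ref{known}$(iii)$ applies.

\medskip
Since $S$ is bad, some $V\in\m_\X(S)$ is not conjugate to $H$. For $0\le j\le n$, let $V_j\le N$ be the product of $j$ copies of $V$ and $n-j$ copies of $H$. Put $G_j=N_G(V_j)N/N$. As $H$ is stable, the $V_j$ are pairwise nonconjugate in $G$, and $G_0=G/N$.

\medskip\noindent
$3^\circ$ $\kk(G)\ge\kk(G_0)+\dots+\kk(G_n)$.

By Lemma~\ref{elem}, $V_j\in\m_\X(N)$, and each $K\in\m_\X(N_G(V_j))$ contains $V_j$. An $\X$-subgroup of $G$ containing $V_j$ meets $N$ exactly in $V_j$, and so normalizes it. Hence $K\in\m_\X(G)$ and $K\cap N=V_j$. Two such subgroups can be $G$-conjugate only if they belong to the same $j$ and are conjugate in $N_G(V_j)$. Finally, $\kk(N_G(V_j))\ge\kk(G_j)$.

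\medskip\noindent
$4^\circ$ $\cc(G_j)\ge\cc(G/N)-\log_2n$.

Put $C=NC_G(N)$. Then $C/N\trianglelefteq G_j$, and every bad chief factor of $G/N$ below $C/N$ yields at least one bad chief factor of $G_j$. So $\cc(G_j)\ge\cc(G/N)-\cc(G/C)$. The group $G/C$ embeds in $\Out(S)\wr\Sym_n$ with transitive image in $\Sym_n$. Since $\Out(S)$ is solvable, Lemma~\ref{perm} gives $\cc(G/C)\le\log_2n$.

\medskip
By $3^\circ$, $4^\circ$ and induction,
$$\kk(G)-\kk(G/N)\ge\sum_{j=1}^n2^{\cc(G_j)}\ge2^{\cc(G/N)}.$$
This proves \eqref{ineq}. Together with $1^\circ$, it shows that $\kk(G)=\kk(G/N)$ exactly when $N$ has no bad composition factor, that is, when $\cc(G)=\cc(G/N)$. Taking $G=N$, we see that this is also equivalent to $\kk(N)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
Let $\pi$ be the set of primes $p$ such that the cyclic group $C_p$ belongs to $\X$. Groups of prime order have $\kk=1$, so by hypothesis all solvable groups do.

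Let $P\in\X$ be a nontrivial $p$-group. Then $p\in\pi$. An $\X$-maximal subgroup of $P\wr C_p$ contains a conjugate of the top group and one of the $p$ base factors, so it is the whole group. Thus, for $p\in\pi$, the class $\X$ contains all iterated wreath powers of $C_p$. Every $p$-group embeds subnormally in one of them, and so belongs to $\X$.

Suppose that $Y\in\X$ and that a prime $p\notin\pi$ divides $|Y|$. Let $I$ be the augmentation ideal of $\F_pY$. The augmentation vanishes on the $Y$-fixed points of $\F_pY$, so $H^1(Y,I)\ne0$. Hence $I$ has nonconjugate complements in $G=I\rtimes Y$. Every $\X$-subgroup of $G$ meets $I$ trivially, so these complements are $\X$-maximal. Then $\kk(G)>1=\kk(G/I)$, although $\kk(I)=1$. This contradiction shows that $\X$ consists of $\pi$-groups, and so contains the Sylow subgroups of its members.

If a $\pi$-group $G$ has $\kk(G)=1$, an $\X$-maximal subgroup contains a Sylow subgroup for each prime, and so equals $G$. Thus $\X$ is precisely the class of $\pi$-groups with $\kk=1$. Closure under homomorphic images and extensions now follows from the hypothesis.
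\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}]
The group $S$ has a dihedral $\pi$-Hall subgroup and contains $\Alt_4$, so $\kk(S)>1$. We begin by constructing groups with many more classes of $\X$-maximal subgroups than one of their subgroups of index $2$.

For $|Y:Y_0|=2$, let $u(Y)$ count the classes of those $K\in\m_\X(Y)$ that lie in $Y_0$. Of the remaining classes, let $f(Y)$ count those with $K\cap Y_0\in\m_\X(Y_0)$, and let $v(Y)$ count the rest. Every member of $\m_\X(Y_0)$ has the form $K\cap Y_0$ with $K\in\m_\X(Y)$. The $Y$-class of $K$ yields one $Y_0$-class if $K\not\le Y_0$, and at most two otherwise. Therefore
\begin{equation}\label{index2}
\kk(Y_0)\le f(Y)+2u(Y).
\end{equation}

\noindent
$1^\circ$ \emph{There is a pair $(L,L_0)$ with $v(L)\ge1$.}

We use the familiar novelty produced by a graph automorphism. Since $p\notin\pi$, there is a least $n\ge3$ with $L_0=\PSL_n(2)\notin\X$. As $2,3\in\pi$, all proper parabolic subgroups of $L_0$ belong to $\X$. Let $L=\Aut(L_0)$, let $P$ be the stabilizer in $L_0$ of an incident point and hyperplane, and put $K=N_L(P)$. The only two subgroups strictly between $P$ and $L_0$ are interchanged by $K$. So $K$ is maximal in $L$. Since $K\in\X$ and $L\notin\X$, it is $\X$-maximal. But $K\cap L_0=P$ is not $\X$-maximal in $L_0$.

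\medskip\noindent
$2^\circ$ \emph{There is a pair $(Y,Y_0)$ for which $b=f(Y)+v(Y)$ exceeds $a=\kk(Y_0)$.}

Put $u=u(L)$ and $m=2u+1$. Let $Y=L^m$, and let $Y_0$ consist of the tuples with an even number of entries outside $L_0$. By Lemma~\ref{elem}$(iii)$, $u(Y)=u^m$. Taking one factor to be $K$ and all others inside $L_0$, we get $v(Y)\ge mu^{m-1}>2u(Y)$, where $0^0=1$. Now apply \eqref{index2}.

\medskip
Let $T$ consist of the tuples in $Y^r$ whose entries all lie in the same coset of $Y_0$. Then $T_0=Y_0^r$ has index $2$ in $T$.

\medskip\noindent
$3^\circ$ $\kk(T_0)=a^r$ \emph{and} $\kk(T)\ge b^r$.

The equality follows from Lemma~\ref{elem}$(iii)$. Take $K_1,\dots,K_r\in\m_\X(Y)$, none contained in $Y_0$. The group $(K_1\times\dots\times K_r)\cap T$ is normal in $K_1\times\dots\times K_r$, so it belongs to $\X$. It projects onto each $K_i$. Hence it is $\X$-maximal in $T$, and its class determines the classes of all the $K_i$.

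\medskip
Now put
$$G=\{(x,t)\in\PGL_2(q)\times T\mid x\in S\Leftrightarrow t\in T_0\}.$$
Then $S\trianglelefteq G$ and $G/S\cong T$. Let $D$ be a $\pi$-Hall subgroup of a dihedral subgroup of order $2(q-\varepsilon)$ in $\PGL_2(q)$. By (I1), $D$ contains a Sylow $2$-subgroup of $\PGL_2(q)$, and $q(q+\varepsilon)/2$ is a $\pi'$-number. By Dickson's theorem, a $\pi$-subgroup of $\PGL_2(q)$ is either conjugate into $D$ or isomorphic to $\Alt_4$, $\Sym_4$ or $\Alt_5$. The subgroups of the latter kind form at most three classes, and they lie in $S$ because $q\equiv\pm1\pmod8$.

Consequently every $\X$-maximal subgroup of $G$ is conjugate to an $\X$-maximal subgroup of $G\cap(D\times T)$, or of $J\times T_0$ for one of at most three $\X$-subgroups $J\le S$. The group $G\cap(D\times T)$ is an extension of $D\cap S\in\X$ by $T$. Lemma~\ref{elem}$(ii)$ and $3^\circ$ give
$$\kk(G)\le\kk(T)+3\,\kk(T_0)\le\bigl(1+3(a/b)^r\bigr)\,\kk(G/S).$$
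Since $a<b$, it remains to take $r$ large.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor1} and~\ref{cor2}]
If $d>0$, Theorem~\ref{main} gives $\cc(G/N)<\cc(G)$, and hence $d\ge2^{\cc(G)-1}$. If $d=1$, then $\cc(G/N)=0$, so $\kk(G/N)=1$.

Under the hypotheses of Corollary~\ref{cor2} there are no irregular groups. This is immediate from the definition unless $\pi$ is the set of odd primes. In that case (I2) fails, because $q$ is even and the prime divisors of $q^2+1$ divide $|S|$ but not $q-\varepsilon$. Now apply Theorems~\ref{main} and~\ref{double}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GR} W.~Guo, D.\,O.~Revin, When is the search of relatively maximal subgroups reduced to quotient groups?, \emph{Izv. Math.} {\bf86}:6 (2022), 1102--1122; arXiv:2110.15638.

\bibitem{GRV} W.~Guo, D.\,O.~Revin, E.\,P.~Vdovin, The reduction theorem for relatively maximal subgroups, \emph{Bull. Math. Sci.} {\bf12}:1 (2022), 2150001; arXiv:1808.10107.

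\bibitem{Wie} H.~Wielandt, Zusammengesetzte Gruppen endlicher Ordnung (lectures, T\"ubingen, 1963/64), in: \emph{Mathematische Werke}, Vol.~1, de Gruyter, Berlin, 1994.

\bibitem{RV06} D.\,O.~Revin, E.\,P.~Vdovin, Hall subgroups of finite groups, \emph{Contemp. Math.} {\bf402} (2006), 229--263.

\bibitem{RV10} D.\,O.~Revin, E.\,P.~Vdovin, On the number of classes of conjugate Hall subgroups in finite simple groups, \emph{J. Algebra} {\bf324} (2010), 3614--3652; arXiv:0912.1922.

\bibitem{VR} E.\,P.~Vdovin, D.\,O.~Revin, Theorems of Sylow type, \emph{Russian Math. Surveys} {\bf66}:5 (2011), 829--870.

\bibitem{MRV} N.\,Ch.~Manzaeva, D.\,O.~Revin, E.\,P.~Vdovin, The Hall property $\mathcal D_\pi$ is inherited by overgroups of $\pi$-Hall subgroups, arXiv:1808.03536.

\bibitem{Rev} D.\,O.~Revin, Hall $\pi$-subgroups of finite Chevalley groups whose characteristic belongs to $\pi$, \emph{Siberian Adv. Math.} {\bf9}:2 (1999), 25--71.

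\bibitem{Gross} F.~Gross, Conjugacy of odd order Hall subgroups, \emph{Bull. London Math. Soc.} {\bf19} (1987), 311--319.

\bibitem{Hall} P.~Hall, Theorems like Sylow's, \emph{Proc. London Math. Soc.} (3) {\bf6} (1956), 286--304.

\bibitem{CLSS} A.\,M.~Cohen, M.\,W.~Liebeck, J.~Saxl, G.\,M.~Seitz, The local maximal subgroups of exceptional groups of Lie type, finite and algebraic, \emph{Proc. London Math. Soc.} (3) {\bf64} (1992), 21--48.

\bibitem{Atlas} J.\,H.~Conway, R.\,T.~Curtis, S.\,P.~Norton, R.\,A.~Parker, R.\,A.~Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{Pyb} L.~Pyber, Asymptotic results for permutation groups, in: \emph{Groups and Computation}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. {\bf11}, Amer. Math. Soc., 1993, 197--219.

\end{thebibliography}
\end{document}
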